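\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[numbers, square]{natbib}
\usepackage[colorlinks=true, citecolor=red, linkcolor=blue]{hyperref}
\usepackage[letterpaper, margin=1.2truein]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\iprod}[2]{\langle #1, #2\rangle}

\title{A Short Proof of the Optimal Rate for Completing Matrices with Biclustering Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gao, Lu, Ma and Zhou showed that constrained least squares recovers a biclustered matrix from noisy and incomplete data at the minimax rate.
We give a short, self-contained proof of their upper bound for both the asymmetric and the symmetric model.
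It consists of a moment generating function bound for a single entry and an integral over a convex set.
No nets, truncation, error decomposition or case analysis are needed.
The proof bounds an exponential moment of the loss with explicit constants.
It also shows that the observation rate can always be replaced by its empirical value, which was previously proved under a lower bound on that rate.
\end{abstract}

\section{Introduction}

Many data matrices become nearly constant on blocks once their rows and columns are sorted into groups.
Gene expression arrays are one example, and networks with communities are another \cite{hartigan,holland}.
The groups are usually unknown, and often only a fraction of the entries is recorded.
A standard model for such data is
\begin{equation}\label{eq:model}
X_{ij}=\theta_{ij}+\epsilon_{ij},\qquad i\in[n_1],\ j\in[n_2],
\end{equation}
where $\theta$ has $k_1$ row clusters, $k_2$ column clusters and entries bounded by $M$, the noise is sub-Gaussian with parameter $\sigma$, and each $X_{ij}$ is revealed with probability $p$.
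The main theorem of Gao, Lu, Ma and Zhou \cite[Theorem 3.1]{glmz} states that, with exponentially high probability, the squared error of constrained least squares is at most a constant times
$$\frac{M^2\vee\sigma^2}{p}\,(k_1k_2+n_1\log k_1+n_2\log k_2).$$
Our purpose is to prove this theorem with as little machinery as possible.

\paragraph{Main contributions}
We prove the theorem at full strength by the following argument.
The squared error is at most the value of a concave quadratic function $F$ at the error matrix.
For each choice of cluster labels, the error matrix lies in a symmetric convex set $B$ of dimension at most $k_1k_2+1$.
The maximum of $e^{\lambda F}$ over $B$ is bounded by a normalized integral of $e^{\lambda F}$ over $2B$, and a change of variables bounds the mean of that integral by $2^{\dim B}$.
Summing over the labels ends the proof.
With a few more lines, the same argument covers sparse networks, misspecified models and an unknown observation rate.

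\paragraph{Connection to the literature}
The proof in \cite{glmz} splits the error at the average of $\theta$ over the estimated blocks and uses the formula for the estimator as a matrix of clipped block means.
It derives a Bernstein inequality, deduces two truncated exponential moment bounds, proves three uniform deviation lemmas, and combines them in two cases.
We retain only the moment generating function bound behind the Bernstein inequality \cite[Lemma 7.4]{glmz}, and we reprove it.

We know of no other published proof that covers the theorem as stated.
For dense and fully observed networks there is a shorter argument, due to \cite{glz} and outlined in \cite{gaoma}.
It relies on sub-Gaussian tails, and so it loses a factor $1/p$ when entries are missing.
Fully observed sparse networks are treated in \cite{ktv} by a similar decomposition, nets and Bernstein's inequality.
The entropy method of \cite{kltz} allows missing entries and more general structures, at the price of a logarithmic factor.
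The least squares bound of \cite{dm} allows Bernstein noise but requires lower bounds on the cluster sizes.
A general tool for suprema under such noise is the inequality of Baraud \cite{baraud}, which is proved by generic chaining.

The devices that we combine are known in other settings.
Keeping a negative quadratic term in the basic inequality is the offset method \cite{lrs}.
Adjoining the true mean to each linear model is common in model selection \cite[Chapter 2]{giraud}.
Replacing a maximum by an integral is the method of mixtures \cite{rs,dkl}.
Closest to our Lemma \ref{lem:max} is the proof of Theorem 1 of Faury, Abeille, Calauz\`enes and Fercoq \cite{faury}, where Gaussian weights on two concentric Euclidean balls produce the same factor $2^d$.
Our lemma is a version of that argument for an arbitrary symmetric convex set.
What we add is the observation that, applied to sections of a cube, it replaces all the uniform estimates in \cite{glmz}.

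\paragraph{Organization}
Section \ref{sec:method} defines the model and the estimator.
Section \ref{sec:theory} states the theorem, and Section \ref{sec:ext} gives two extensions.
Section \ref{sec:discussion} explains why the proof becomes short.
All proofs are in Section \ref{sec:pf}, and that of the main theorem is wholly contained in Section \ref{sec:pf-main}.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$ and $a\vee b=\max(a,b)$.
Matrices are treated as vectors, so that $\iprod{A}{B}=\sum_{ij}A_{ij}B_{ij}$, $\norm{A}^2=\iprod{A}{A}$ and $\norm{A}_\infty=\max_{ij}|A_{ij}|$.
For a set $B$, we put $2B=\{2v:v\in B\}$.
Results of \cite{glmz} are numbered as in its arXiv version.

\section{Constrained least squares estimation}\label{sec:method}

Fix $M,\sigma>0$ and $p\in(0,1]$.
The noise variables in \eqref{eq:model} are independent and satisfy
\begin{equation}\label{eq:subG}
\E e^{s\epsilon_{ij}}\le e^{s^2\sigma^2/2}\qquad\text{for all }s\in\R.
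\end{equation}
The entry $X_{ij}$ is observed when $E_{ij}=1$, where the $E_{ij}$ are i.i.d.\ Bernoulli$(p)$ variables, independent of the noise.
In the asymmetric case, the parameter space is
$$\Theta_{k_1k_2}(M)=\Big\{\theta:\ \theta_{ij}=Q_{z_1(i)z_2(j)},\ z_1\in[k_1]^{n_1},\ z_2\in[k_2]^{n_2},\ Q\in[-M,M]^{k_1\times k_2}\Big\}.$$
In the symmetric case, $X$ and $E$ are symmetric $n\times n$ matrices, $X_{ii}=0$, and the independence assumptions concern the entries with $i>j$. The parameter space is then
$$\Theta^s_k(M)=\Big\{\theta:\ \theta_{ii}=0,\ \theta_{ij}=Q_{z(i)z(j)}\text{ for }i\ne j,\ z\in[k]^n,\ Q=Q^T\in[-M,M]^{k\times k}\Big\}.$$

Let $\Theta$ be either space, and set $Y_{ij}=X_{ij}E_{ij}/p$.
The estimator of \cite{glmz} is a solution $\hat\theta$ of
\begin{equation}\label{eq:LS}
\min_{t\in\Theta}\norm{Y-t}^2.
\end{equation}
We measure the complexity of $\Theta$ by
$$R=\begin{cases}
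k_1k_2+n_1\log k_1+n_2\log k_2, & \Theta=\Theta_{k_1k_2}(M),\\
k^2+n\log k, & \Theta=\Theta^s_k(M).
\end{cases}$$

\section{Main results}\label{sec:theory}

\begin{thm}\label{thm:main}
Let $\Theta$ be $\Theta_{k_1k_2}(M)$ or $\Theta^s_k(M)$, and let $\hat\theta$ be any global optimizer of \eqref{eq:LS}.
For every $\theta\in\Theta$ and every noise distribution satisfying \eqref{eq:subG},
\begin{equation}\label{eq:moment}
\E\exp\left(\frac{p\,\norm{\hat\theta-\theta}^2}{96(M^2\vee\sigma^2)}\right)\le e^{2R}.
\end{equation}
In particular, for every $C'>0$, with probability at least $1-e^{-C'R}$,
\begin{equation}\label{eq:tail}
\norm{\hat\theta-\theta}^2\le 96(2+C')\,\frac{M^2\vee\sigma^2}{p}\,R.
\end{equation}
\end{thm}

The bound \eqref{eq:tail} is Theorem 3.1 of \cite{glmz}, with the explicit constant $C=96(2+C')$.
For Gaussian noise and $M$ at most of the order of $\sigma$, it matches the minimax lower bound under the conditions of \cite[Theorem 3.2]{glmz}.

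\paragraph{The symmetric Bernoulli case}
For a network whose edge probabilities are at most $\rho$, the factor $M^2\vee\sigma^2$ can be replaced by $\rho$.
This is Corollary 3.2 of \cite{glmz}.
To obtain it, we change only the computation for a single entry.

\begin{corollary}\label{cor:SBM}
In the symmetric case, let $X_{ij}\sim\mathrm{Bernoulli}(\theta_{ij})$ with $\theta\in\Theta=\Theta^s_k(\rho)$.
For every $C'>0$, with probability at least $1-e^{-C'R}$, any global optimizer of \eqref{eq:LS} satisfies
$$\norm{\hat\theta-\theta}^2\le 48(2+C')\,\frac{\rho}{p}\,R.$$
\end{corollary}

\section{Extensions}\label{sec:ext}

The two results below are by-products of the proof of Theorem \ref{thm:main}. Each holds for both parameter spaces.

\subsection{Adaptation to unknown observation rate}

Let $\hat p$ be the average of the $E_{ij}$, taken over $i>j$ in the symmetric case, and consider
\begin{equation}\label{eq:LSp}
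\min_{t\in\Theta}\Big\{\hat p\,\norm{t}^2-2\sum_{ij}E_{ij}X_{ij}t_{ij}\Big\}.
\end{equation}
When $\hat p>0$, this is equivalent to \eqref{eq:LS} with $\hat p$ in place of $p$ in the definition of $Y$.

\begin{thm}\label{thm:p}
For every $p\in(0,1]$, Theorem \ref{thm:main} holds for any global optimizer of \eqref{eq:LSp}, with $96$ replaced by $576$.
\end{thm}

Theorem 4.1 of \cite{glmz} gives this rate with probability $1-(n_1n_2)^{-C'}$ under the condition $p\ge C_1\log^2(n_1+n_2)/R$.
That condition forces $R\ge C_1\log^2(n_1+n_2)$, so their statement follows from Theorem \ref{thm:p}.

\subsection{Misspecified models}

In graphon estimation, the mean matrix is only approximately constant on blocks.
Oracle inequalities for this situation appear in \cite{ktv,kltz,dm}. Our argument gives the following one.

\begin{corollary}\label{cor:oracle}
Assume \eqref{eq:subG} and $\norm{\theta}_\infty\le M$, but not $\theta\in\Theta$.
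For every $C'>0$, with probability at least $1-e^{-C'R}$, any global optimizer of \eqref{eq:LS} satisfies
$$\norm{\hat\theta-\theta}^2\le 3\min_{t\in\Theta}\norm{t-\theta}^2+192(2+C')\,\frac{M^2\vee\sigma^2}{p}\,R.$$
\end{corollary}

\section{Discussion}\label{sec:discussion}

\textit{The source of the difficulty.}
An entry of $Y$ has variance at most $(M^2+\sigma^2)/p$, but its sub-Gaussian variance proxy can be as large as $\sigma^2/p^2$.
The correct dependence on $p$ is therefore available only for linear forms with small coefficients.
The usual analysis of least squares rescales pieces of the error to unit length, which gives up control of the coefficients.
In \cite{glmz}, the truncations and the case distinction restore that control.
We never rescale, so the bound $\norm{\hat\theta-\theta}_\infty\le 2M$ supplied by the constraint is all that we need.

\textit{The absence of a logarithm.}
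A union bound over a fine grid of block values costs a logarithmic factor per block.
Lemma \ref{lem:max} instead compares two Gaussian integrals that differ only by a dilation.
Their ratio is exactly $2$ per dimension, however unbalanced the blocks are.

\textit{Other structures.}
The proof of Theorem \ref{thm:main} uses only that $\Theta$ lies in the cube of radius $M$ and in a union of $N$ subspaces of dimension at most $d$.
It applies unchanged, with $R=d+\log N$, to any such set, for example to bounded block-constant tensors.
It also applies to any $\hat\theta\in\Theta$ that fits $Y$ at least as well as $\theta$ does.

\section{Proofs}\label{sec:pf}

Throughout this section, in the symmetric case, we identify each matrix with the vector of its entries below the diagonal.
This halves all squared norms and does not change the optimizers.
In both cases, $Y$ then has independent coordinates.

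\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pf-main}

Define
$$K=M\vee\sigma,\qquad W=Y-\theta,\qquad F(v)=4\iprod{v}{W}-\norm{v}^2.$$
We use two lemmas. The first controls $F$ at a fixed point, and the second controls its maximum.

\begin{lemma}\label{lem:point}
Let $\norm{\theta}_\infty\le M$ and $\lambda=p/(48K^2)$. If $\norm{v}_\infty\le 4M$, then
\begin{equation}\label{eq:point}
\E e^{\lambda F(v)}\le e^{-\lambda\norm{v}^2/4}.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:max}
Let $B=-B$ be a compact convex set whose span has dimension $d$, and let $\lambda>0$.
If \eqref{eq:point} holds for all $v\in 2B$, then
$$\E\max_{u\in B}e^{\lambda F(u)}\le 2^d.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For fixed labels $z$, where $z=(z_1,z_2)$ in the asymmetric case, the elements of $\Theta$ with these labels span a space $V_z$ of dimension at most $d$.
There are $N$ choices of $z$.
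Here $(d,N)=(k_1k_2,\,k_1^{n_1}k_2^{n_2})$ or $(k^2,\,k^n)$, so that $R=d+\log N$.
Put
$$B_z=\{v\in V_z+\R\theta:\ \norm{v}_\infty\le 2M\},\qquad Z=\max_z\max_{v\in B_z}F(v).$$
Each $B_z$ is compact, convex and symmetric, and has dimension at most $d+1$.
With $\lambda=p/(48K^2)$, the two lemmas give
\begin{equation}\label{eq:Z}
\E e^{\lambda Z}\le\sum_z\E\max_{v\in B_z}e^{\lambda F(v)}\le 2^{d+1}N\le e^{2R}.
\end{equation}
The error $u=\hat\theta-\theta$ lies in some $B_z$.
The inequality $\norm{Y-\hat\theta}^2\le\norm{Y-\theta}^2$ says that $\norm{u}^2\le 2\iprod{u}{W}$, and hence
$$\norm{u}^2\le F(u)\le Z.$$
Together with \eqref{eq:Z}, this proves \eqref{eq:moment}, where $96=2\cdot48$ allows for the halving in the symmetric case.
Markov's inequality gives \eqref{eq:tail}.
Since $Z$ does not depend on $\hat\theta$, a single event serves for all optimizers.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
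Both sides of \eqref{eq:point} factor over the coordinates, so we consider one coordinate and drop its indices.
Let $s=4\lambda v/p=v/(12K^2)$ and $a=s\theta+s^2\sigma^2/2$.
Then $|s|K\le1/3$ and $|a|\le\frac76|s|K\le 1$, so
$$e^a-1\le a+a^2\le s\theta+2s^2K^2.$$
By \eqref{eq:subG}, $\E e^{sX}\le e^a$. Therefore
$$\E e^{4\lambda vW}=e^{-ps\theta}\,\E e^{sXE}\le e^{-ps\theta}\big(1+p(e^a-1)\big)\le e^{p(e^a-1-s\theta)}\le e^{2ps^2K^2}=e^{2\lambda v^2/3}.$$
Multiplying by $e^{-\lambda v^2}$ gives \eqref{eq:point}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:max}]
We have $F(u+v)+F(u-v)=2F(u)-2\norm{v}^2$, so convexity of the exponential gives
$$e^{\lambda F(u)}\,e^{-\lambda\norm{v}^2}\le\tfrac12\,e^{\lambda F(u+v)}+\tfrac12\,e^{\lambda F(u-v)}.$$
Integrate over $v\in B$ with respect to Lebesgue measure on the span of $B$, and write $I=\int_Be^{-\lambda\norm{v}^2}dv\in(0,\infty)$.
Since $u\pm B\subset 2B$ for every $u\in B$, we obtain
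$$I\cdot\max_{u\in B}e^{\lambda F(u)}\le\int_{2B}e^{\lambda F(v)}\,dv.$$
By Fubini's theorem, \eqref{eq:point} and the substitution $v\mapsto 2v$, the mean of the right side is at most
\[
\int_{2B}e^{-\lambda\norm{v}^2/4}\,dv=2^dI.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:p}}

Let $m$ be the number of coordinates, $u=\hat\theta-\theta$ and $h=\norm{\theta}^2-\norm{\hat\theta}^2$.
Comparing the values of \eqref{eq:LSp} at $\hat\theta$ and $\theta$ gives $\norm{u}^2\le 2\iprod{u}{W}+(\hat p/p-1)h$, that is,
\begin{equation}\label{eq:basic-p}
\norm{u}^2\le F(u)+2(\hat p/p-1)h.
\end{equation}
To bound the last term, consider the noiseless data whose entries all equal $M$, observed through the same $E$.
Let $W'$, $F'$ and $Z'$ be the quantities of Section \ref{sec:pf-main} for these data.
Then $W'_{ij}=M(E_{ij}/p-1)$, and $Z'$ satisfies \eqref{eq:Z} with the same $\lambda$.

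Let $w$ have all coordinates equal to $h/(4Mm)$.
Since $|h|\le mM^2$, we have $\norm{w}_\infty\le M/4$.
Constant vectors belong to every $V_z$, so $F'(w)\le Z'$.
Since $|h|=|\iprod{u}{\hat\theta+\theta}|\le 2M\sqrt m\,\norm{u}$, we also have $\norm{w}\le\norm{u}/2$.
Thus
$$2(\hat p/p-1)h=8\iprod{w}{W'}=2F'(w)+2\norm{w}^2\le 2Z'+\tfrac12\norm{u}^2.$$
As $F(u)\le Z$, \eqref{eq:basic-p} now yields $\norm{u}^2\le 2Z+4Z'$.
By convexity,
$$\E e^{\lambda\norm{u}^2/6}\le\tfrac13\,\E e^{\lambda Z}+\tfrac23\,\E e^{\lambda Z'}\le e^{2R}.$$
This gives \eqref{eq:moment} with $6\cdot96=576$ in place of $96$, and Markov's inequality gives the tail bound.
\qed

\subsection{Proofs of Corollary \ref{cor:SBM} and Corollary \ref{cor:oracle}}

\begin{proof}[Proof of Corollary \ref{cor:SBM}]
Take $M=\rho$ and $\lambda=p/(24\rho)$.
For one coordinate with $|v|\le4\rho$, let $s=4\lambda v/p=v/(6\rho)$, so that $|s|\le 1$.
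Since $XE$ is Bernoulli with mean $p\theta\le p\rho$,
$$\E e^{4\lambda vW}\le e^{p\theta(e^s-1-s)}\le e^{p\rho s^2}=e^{2\lambda v^2/3}.$$
Hence \eqref{eq:point} holds whenever $\norm{v}_\infty\le 4M$, and the proof of Theorem \ref{thm:main} applies with this $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:oracle}]
The only property of $\theta$ used to prove \eqref{eq:Z} was $\norm{\theta}_\infty\le M$.
Let $t$ be a point of $\Theta$ closest to $\theta$, and put $u=\hat\theta-\theta$ and $w=\theta-t$.
Both $u$ and $w$ lie in $\bigcup_zB_z$.
Expanding and doubling the inequality $\norm{W-u}^2\le\norm{W+w}^2$ gives
$$\norm{u}^2\le 3\norm{w}^2+F(u)+F(w)\le 3\norm{w}^2+2Z.$$
By \eqref{eq:Z}, $Z\le 48(2+C')K^2R/p$ with probability at least $1-e^{-C'R}$.
Allowing for the factor $2$ in the symmetric case gives the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{baraud}
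Y.~Baraud.
A Bernstein-type inequality for suprema of random processes with applications to model selection in non-Gaussian regression.
\emph{Bernoulli}, 16, 2010. arXiv:0909.1863.

\bibitem{dkl}
V.~H. de la Pe\~na, M.~J. Klass, and T.~L. Lai.
Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws.
\emph{Annals of Probability}, 32, 2004.

\bibitem{dm}
E.~Donier-Meroz, A.~S. Dalalyan, F.~Kramarz, P.~Chon\'e, and X.~D'Haultf{\oe}uille.
Graphon estimation in bipartite graphs with observable edge labels and unobservable node labels.
arXiv:2304.03590, 2023.

\bibitem{faury}
L.~Faury, M.~Abeille, C.~Calauz\`enes, and O.~Fercoq.
Improved optimistic algorithms for logistic bandits.
In \emph{International Conference on Machine Learning}, 2020. arXiv:2002.07530.

\bibitem{glmz}
C.~Gao, Y.~Lu, Z.~Ma, and H.~H. Zhou.
Optimal estimation and completion of matrices with biclustering structures.
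\emph{Journal of Machine Learning Research}, 17(161):1--29, 2016. arXiv:1512.00150.

\bibitem{glz}
C.~Gao, Y.~Lu, and H.~H. Zhou.
Rate-optimal graphon estimation.
\emph{Annals of Statistics}, 43, 2015.

\bibitem{gaoma}
C.~Gao and Z.~Ma.
Minimax rates in network analysis: graphon estimation, community detection and hypothesis testing.
\emph{Statistical Science}, 36, 2021. arXiv:1811.06055.

\bibitem{giraud}
C.~Giraud.
\emph{Introduction to High-Dimensional Statistics}.
CRC Press, 2015.

\bibitem{hartigan}
J.~A. Hartigan.
Direct clustering of a data matrix.
\emph{Journal of the American Statistical Association}, 67, 1972.

\bibitem{holland}
P.~W. Holland, K.~B. Laskey, and S.~Leinhardt.
Stochastic blockmodels: first steps.
\emph{Social Networks}, 5, 1983.

\bibitem{kltz}
O.~Klopp, Y.~Lu, A.~B. Tsybakov, and H.~H. Zhou.
Structured matrix estimation and completion.
\emph{Bernoulli}, 25, 2019. arXiv:1707.02090.

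\bibitem{ktv}
O.~Klopp, A.~B. Tsybakov, and N.~Verzelen.
Oracle inequalities for network models and sparse graphon estimation.
\emph{Annals of Statistics}, 45, 2017. arXiv:1507.04118.

\bibitem{lrs}
T.~Liang, A.~Rakhlin, and K.~Sridharan.
Learning with square loss: localization through offset Rademacher complexity.
In \emph{Conference on Learning Theory}, 2015.

\bibitem{rs}
H.~Robbins and D.~Siegmund.
Boundary crossing probabilities for the Wiener process and sample sums.
\emph{Annals of Mathematical Statistics}, 41, 1970.

\end{thebibliography}

\end{document}
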